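\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amssymb,amsmath,cite}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Clin}{C_{\mathrm{lin}}}

\title{The Capacity of Private Information Retrieval from MDS-Coded Colluding Databases:\\ A Constant-Factor Characterization and a Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider private information retrieval (PIR) of one of $K$ messages, stored on $N$ databases with an $[N,J]$ MDS code, when any $T$ databases may collude. We determine the capacity within a factor of $3$ for all $(K,N,T,J)$, with a converse that covers all MDS codes and all schemes. In large systems, the capacity is asymptotically within a factor of $3/2$ of the root of a quadratic equation, and this root is asymptotically the exact capacity of linear schemes on Reed--Solomon storage. There is a phase transition at $J+T=N$, where the capacity is of order $K^{-1/2}$ and exceeds the formula conjectured by Freij-Hollanti \emph{et al.} by an unbounded factor. For two messages, we find the linear capacity exactly whenever $N\geq\max\{2,T-1\}J$.
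\end{abstract}

\section{Introduction}
In private information retrieval (PIR) \cite{chor}, a user downloads one of $K$ messages from $N$ databases while hiding its index. The capacity is the largest possible ratio of message size to download size. In the basic models it has the form
\begin{align}
\left(1+\frac1S+\cdots+\frac1{S^{K-1}}\right)^{-1}, \label{geo}
\end{align}
where $S$ is an effective number of databases. For replicated storage, Sun and Jafar showed that $S=N$ without collusion \cite{sj1} and that $S=N/T$ when any $T$ databases may collude \cite{sj2}. Yao, Liu and Kang \cite{ylk} proved that (\ref{geo}) holds for every collusion pattern, with $S$ the value of a linear program. For $[N,J]$ MDS-coded storage without collusion, Banawan and Ulukus \cite{bu} found $S=N/J$.

The combination of MDS coding and $T$-collusion is singled out in \cite{ylk} as a difficult open problem. Freij-Hollanti, Gnilke, Hollanti and Karpuk (FGHK) \cite{fghk} achieved the rate $1-\frac{J+T-1}{N}$ on Reed--Solomon (RS) storage, and conjectured that the capacity is (\ref{geo}) with $S=\frac{N}{J+T-1}$. For $J,T\geq2$, the main results since then are the following.
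\begin{enumerate}
\item The FGHK formula is achievable on RS storage and is optimal among linear schemes of full support-rank \cite{lift,holz}. See \cite{sz} for a recent treatment and extension.
\item For any MDS code, (\ref{geo}) is achievable with $1/S=1-\binom{N-T}{J}/\binom NJ$ \cite{zg}.
\item The conjecture fails at $(K,N,T,J)=(2,4,2,2)$, where $3/5>4/7$ is achievable \cite{sj3}. The same paper finds the capacity for $K=2$, $J=N-1$, and shows that the capacity tends to zero as $K\to\infty$ if $J+T>N$.
\item Sun, Tao, Xu and Zhang \cite{stxz} generalize this counterexample and find the linear capacity of RS storage for $K=T=J=2$.
\end{enumerate}
These results leave open even the order of magnitude of the capacity.

In this paper, we determine the capacity within a factor of $3$ for all parameters. In large systems, the answer is governed by the positive root $\widehat C$ of
\begin{align}
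\widehat C\left(\widehat C-1+\frac{J+T-1}{N}\right)=\frac{J(T-1)}{N^2(K-1)}. \label{quad}
\end{align}
For example, let $J=T=N/2$. The rates in 1) and 2) are then at most $1/N+1/K$, whereas the capacity is of order $K^{-1/2}$ for $K\leq N^2$. In particular, no effective number of databases describes coded storage with collusion, even approximately.

The proofs rest on three ideas. 1) The scheme of \cite{fghk} hides the index by evaluating a random polynomial matrix of degree $T-1$. If each query is scrambled by an invertible matrix, only its row space has to look random, and a lower degree suffices. This shrinks the interference. 2) The general converse conditions on the contents of some non-colluding databases, as in \cite{sj3}, and sums the information that a colluding set reveals over all $K$ messages. 3) The converse for linear schemes studies the module of polynomial vectors annihilated by $T-1$ queries, whose minimal degrees lead to (\ref{quad}).

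\section{System Model}
Let $K\geq2$ and $1\leq J,T\leq N$. The messages $W_1,\ldots,W_K$ are independent and uniform on $\F_q^L$. Entropies are in $q$-ary units, and $\ell=L/J$. Database $n$ stores a function $Y_{k,n}$ of each $W_k$, with $H(Y_{k,n})\leq\ell$. Any $J$ of $Y_{k,1},\ldots,Y_{k,N}$ determine $W_k$. Hence any $J$ of them are independent, each with entropy $\ell$. For a set $\mathcal K$ of databases, write $Y_{k,\mathcal K}=(Y_{k,n})_{n\in\mathcal K}$ and $Y_{\mathcal K}=(Y_{k,\mathcal K})_{k\in[1:K]}$.

To retrieve $W_\theta$, the user draws queries $Q^{[\theta]}=Q^{[\theta]}_{1:N}$ independently of the messages. The answer $A_n^{[\theta]}$ is a fixed function of $Q_n^{[\theta]}$ and $Y_{\{n\}}$. We require zero-error decoding and perfect privacy:
\begin{align}
&H(W_\theta|A^{[\theta]}_{1:N},Q^{[\theta]})=0, \label{dec}\\
&(Q^{[\theta]}_{\mathcal T},A^{[\theta]}_{\mathcal T},W_{1:K})\sim(Q^{[1]}_{\mathcal T},A^{[1]}_{\mathcal T},W_{1:K})\quad\text{for all }|\mathcal T|\leq T. \label{priv}
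\end{align}
We drop the superscript from quantities that involve at most $T$ queries. The rate is $R=L/\sum_nH(A_n)$, and the capacity $C$ is its supremum over all storage codes and schemes. Our converses bound the larger quantity $L/(Nd)$, where
\[
d=\frac1N\sum_{n}H(A_n|Q_n).
\]

For \emph{RS storage}, fix distinct $\alpha_1,\ldots,\alpha_N\in\F_q$. Message $k$ is a vector $\mathbf f_k$ of $\ell$ polynomials of degree less than $J$, and $Y_{k,n}=\mathbf f_k(\alpha_n)$. Let $\mathbf f$ be the column vector that stacks all $\mathbf f_k$. A scheme is \emph{linear} if each query is a matrix $\mathbf Q_n$ over $\F_q$, with any number of rows, and $A_n=\mathbf Q_n\mathbf f(\alpha_n)$. A tuple of such matrices is \emph{decodable for $\theta$} if its answers always determine $\mathbf f_\theta$. The supremum of the rates of linear schemes on RS storage is $\Clin$. All our bounds on $\Clin$ hold for each fixed RS code.

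Throughout, $u^+=\max\{u,0\}$ and
\[
\sigma=N-J-T+1,\quad G=\frac{J(T-1)}{K-1},\quad N'=N-T+1,\quad r_0=(-\sigma)^+,\quad r_1=\min\{J,T\}-1 .
\]
Note that $r_0\leq r_1$ and $N\widehat C=(\sigma+\sqrt{\sigma^2+4G})/2$. We read $G/0$ as $\infty$.

\section{Main Results}
\begin{Theo}\label{main1}
For all $(K,N,T,J)$, we have $\underline C\leq\Clin\leq C\leq3\underline C$, where, with $r$ ranging over integers,
\[
\underline C=\max\left\{\frac1K,\ \frac1N\max_{r_0\leq r\leq T-1}\min\Big\{\sigma+r,\ \frac Gr\Big\}\right\}.
\]
\end{Theo}

\begin{Theo}\label{main2}
Consider any sequence of systems in which $J/N$ and $T/N$ are bounded away from zero, $K\to\infty$ and $K/N^2\to0$. Then
\[
\Clin/\widehat C\to1\qquad\text{and}\qquad\limsup C/\widehat C\leq3/2 .
\]
If also $|\sigma|/\sqrt G\to\infty$, then $C/\widehat C\to1$.
\end{Theo}

\begin{Theo}\label{main3}
Let $K=2$ and $N\geq2J$. Put $b=J(N-T+1)/N$ and $c=\lceil b\rceil$. Then
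\begin{align}
1+\frac{T+(c-1)(2-c/b)}{N}\ \leq\ \frac1{\Clin}\ \leq\ 1+\frac{T+c-1}{N}. \label{two}
\end{align}
The two sides differ by less than $1/N$, and they coincide if $b\leq 1$ or $b$ is an integer. If $N\geq(T-1)J$, the left inequality is an equality, that is,
\begin{align}
\frac1{\Clin}=1+\frac1N\left(J+T-1-\frac{(J-1)(T-1)}{N-T+1}\right). \label{twoexact}
\end{align}
\end{Theo}

\begin{Remark}\normalfont
Fix $j=J/N$ and $t=T/N$. In the regime of Theorem \ref{main2}, there are three phases:
\[
\Clin\sim\begin{cases}1-j-t,& j+t<1,\\ \sqrt{jt/K},& j+t=1,\\ \dfrac{jt}{(j+t-1)K},& j+t>1.\end{cases}
\]
The first and third lines also hold for $C$. In the second, the proof gives $C\leq(\sqrt2+o(1))\sqrt{jt/K}$. Equation (\ref{quad}) describes the whole transition, which takes place over a range of $j+t$ of width $\Theta(K^{-1/2})$.
\end{Remark}

\begin{Remark}\normalfont
No choice of $S=S(N,T,J)$ makes (\ref{geo}) correct up to a universal constant factor. Indeed, (\ref{geo}) lies between $(1-1/S)^+$ and $(1-1/S)^++1/K$. For $J=T=N/2$, letting $K\to\infty$ in Theorem \ref{main1} forces $(1-1/S)^+=O(1/N)$. At $K=N$, (\ref{geo}) is then $O(1/N)$, while $C=\Theta(N^{-1/2})$. Thus the form of the result in \cite{ylk} does not survive coding.
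\end{Remark}

\begin{Remark}\normalfont
Our results agree with earlier ones. For $T=J=2$, (\ref{twoexact}) gives $\frac{N^2-N}{N^2+2N-4}$, as in \cite{sj3,stxz}. Theorem \ref{ach} below gives the rate of \cite{fghk} at $r=0$. With the other parameters fixed and $K\to\infty$, Theorems \ref{ach} and \ref{conv} give the limit $\sigma^+/N$ predicted there. The scheme of \cite{lift,holz} can exceed $\underline C$, for instance for small $K$, and we do not claim that $\underline C$ is the exact capacity.
\end{Remark}

\section{Proofs}
\subsection{Achievability}
We work over an extension field $\F$ of $\F_q$. Since the $\alpha_n$ lie in $\F_q$, several polynomials over $\F_q$ can be grouped into one over $\F$. An $\F$-linear scheme is thus a linear scheme for the given code. In the constructions, $o(1)$ refers to $|\F|\to\infty$ with all dimensions fixed. By the Schwartz--Zippel lemma, if a matrix with polynomial entries has full rank for one value of the variables, then it has full rank with probability $1-o(1)$ for uniformly random values.

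The next two lemmas are proved in Appendix \ref{appA}. The first lets us ignore rare events. It corrects marginals in the spirit of \cite{agm}.

\begin{Lem}\label{exact}
Suppose that for each $\F$ and $\theta$ there is a distribution $\mu^\theta$, with rational probabilities, on $N$-tuples of $h\times K\ell$ matrices over $\F$ such that:
\begin{enumerate}
\item the tuple is decodable for $\theta$ with probability $1-o(1)$;
\item the marginals satisfy $\|\mu^\theta_{\mathcal T}-\mu^1_{\mathcal T}\|_1=o(1)$ whenever $|\mathcal T|=T$.
\end{enumerate}
Then $\Clin\geq J\ell/(Nh)$.
\end{Lem}

The second is a finite-field form of interpolation by rational curves in a Grassmannian, a problem studied in algebraic geometry; see, e.g., \cite{ran}.

\begin{Lem}\label{interp}
Let $e\geq0$ be an integer with $e\geq(T-1)(1-h/z)$. Let $\mathbf P(x)$ be a uniformly random $h\times z$ matrix of polynomials of degree at most $e$. Let $\mathbf U_1,\ldots,\mathbf U_N$ be uniform in $GL_h(\F)$, independent of each other and of $\mathbf P$. For $|\mathcal T|=T$, the distribution of $(\mathbf U_n\mathbf P(\alpha_n))_{n\in\mathcal T}$ is within $\ell_1$-distance $o(1)$ of the uniform distribution on $(\F^{h\times z})^T$.
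\end{Lem}

\begin{Theo}\label{ach}
For every integer $r\in[r_0:T-1]$, we have $N\Clin\geq\min\{\sigma+r,G/r\}$.
\end{Theo}
\begin{IEEEproof}
We may assume that $\sigma+r>0$. Choose integers $h,\ell$ with $J\ell/h=\min\{\sigma+r,G/r\}$. Put $z=(K-1)\ell$ and $e=T-1-r$. Since $(T-1)h/z=Gh/(J\ell)\geq r$, Lemma \ref{interp} applies.

Draw $\mathbf P$ and $\mathbf U_n$ as in that lemma, together with independent uniform matrices $\mathbf B_n\in\F^{h\times\ell}$. Let $\mathbf f_{\bar\theta}$ stack the undesired messages. Database $n$ receives the $h\times K\ell$ matrix whose answer is
\begin{align}
A_n=\mathbf U_n\big(\mathbf P(\alpha_n)\mathbf f_{\bar\theta}(\alpha_n)+\mathbf B_n\mathbf f_\theta(\alpha_n)\big). \label{scheme}
\end{align}
The blocks $\mathbf U_n\mathbf B_n$ are uniform and independent of the other blocks. So for every $\theta$, any $T$ queries are within $o(1)$ of uniform.

For decoding, the user removes $\mathbf U_n$ and obtains $\mathbf g(\alpha_n)+\mathbf B_n\mathbf f_\theta(\alpha_n)$. Here $\mathbf g=\mathbf P\mathbf f_{\bar\theta}$ consists of $h$ polynomials of degree less than $J+e=N-(\sigma+r)$. It suffices to find one choice of the $\mathbf B_n$ for which the map from such pairs $(\mathbf g,\mathbf f_\theta)$ to these values is injective.

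For $u=0,\ldots,J\ell-1$, place a $1$ in the matrix of Database $1+(u\bmod N)$, in row $1+\lfloor u/(\sigma+r)\rfloor$ and column $1+\lfloor u/J\rfloor$. Set all other entries to zero. The row index is at most $h$. Each row is used by at most $\sigma+r$ databases, once each, so the other databases determine the corresponding polynomial of $\mathbf g$. After subtracting $\mathbf g$, the user knows each polynomial of $\mathbf f_\theta$ at $J$ distinct points. This proves injectivity, and Lemma \ref{exact} completes the proof.
\end{IEEEproof}

\subsection{Converse}
\begin{Theo}\label{conv}
For every integer $r\in[r_0:r_1]$,
\begin{align}
NC&\leq\sigma+r+\frac{JT}{(r+1)K}, \label{c1}\\
NC&\leq\frac{J}{r+1}\left(\frac{T+r-r_0}{K}+\sum_{i=r_0}^r\frac{\sigma+i}{J-i}\right). \label{c2}
\end{align}
\end{Theo}
\begin{IEEEproof}
We start with two inequalities. By (\ref{dec}), every set $\mathcal B$ of databases satisfies
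\begin{align}
H(W_k|A^{[k]}_{\mathcal B},Q^{[k]})\leq\sum_{n\notin\mathcal B}H(A_n|Q_n). \label{rest}
\end{align}
Next, let $|\mathcal T|\leq T$, and let $\mathcal K,\mathcal D$ be disjoint sets with $|\mathcal K|+|\mathcal D|\leq J$. We claim that
\begin{align}
\sum_{k=1}^KI(Y_{k,\mathcal D};A^{[k]}_{\mathcal T\cup\mathcal K}|Y_{k,\mathcal K},Q^{[k]})\leq I(Y_{\mathcal D};A_{\mathcal T}|Y_{\mathcal K},Q_{\mathcal T}). \label{key}
\end{align}
Indeed, $Y_{k,\mathcal D}$ is independent of $(Y_{\mathcal K},Q^{[k]})$, and this pair determines $A^{[k]}_{\mathcal K}$. So the $k$-th term is at most $I(Y_{k,\mathcal D};A^{[k]}_{\mathcal T}|Y_{\mathcal K},Q^{[k]})$. The queries outside $\mathcal T$ can be removed from the conditioning, because the queries are independent of the messages. By (\ref{priv}), the result is $I(Y_{k,\mathcal D};A_{\mathcal T}|Y_{\mathcal K},Q_{\mathcal T})$, evaluated under one distribution for all $k$. The variables $Y_{1,\mathcal D},\ldots,Y_{K,\mathcal D}$ are conditionally independent given $(Y_{\mathcal K},Q_{\mathcal T})$, so summing over $k$ gives (\ref{key}).

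Below, a bar denotes the average over $k$ and over all choices of the sets involved. We use Han's inequality \cite{ct}: the average of $H(X_{\mathcal S}|Z)$ over the $s$-subsets $\mathcal S$ of $[1:n]$ is at least $\frac snH(X_{1:n}|Z)$.

\emph{Proof of (\ref{c1}).} Take $\mathcal D\subseteq\mathcal J\subseteq\mathcal B$ of sizes $r+1$, $J$ and $T+J-1-r$. Put $\mathcal K=\mathcal J\setminus\mathcal D$ and $\mathcal T=\mathcal B\setminus\mathcal K$, so that $|\mathcal T|=T$. The variable $Y_{k,\mathcal J}$ is equivalent to $W_k$. Han's inequality for its components, followed by (\ref{rest}), gives
\begin{align*}
\overline{I(Y_{k,\mathcal D};A^{[k]}_{\mathcal B}|Y_{k,\mathcal K},Q^{[k]})}
&=(r+1)\ell-\overline{H(W_k|A^{[k]}_{\mathcal B},Q^{[k]})}+\overline{H(Y_{k,\mathcal K}|A^{[k]}_{\mathcal B},Q^{[k]})}\\
&\geq\frac{r+1}J\Big(L-\overline{H(W_k|A^{[k]}_{\mathcal B},Q^{[k]})}\Big)\geq\frac{r+1}{J}\big(L-(\sigma+r)d\big).
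\end{align*}
By (\ref{key}), the left side is at most $Td/K$. This proves (\ref{c1}).

\emph{Proof of (\ref{c2}).} For $r_0\leq i\leq r+1$, let $\psi_i=\overline{H(A_{\mathcal U}|Y_{\mathcal K},Q_{\mathcal U})}$, where $\mathcal U$ and $\mathcal K$ are disjoint sets of sizes $T-1$ and $J-i$. Then $\psi_i\leq(T-1)d$. Also $\psi_{r_0}\geq Kr_0\ell$. To see this when $r_0>0$, note that $\mathcal U\cup\mathcal K=[1:N]$, and apply (\ref{key}) with $\mathcal T=\mathcal U$ and $\mathcal D\subseteq\mathcal U$ of size $r_0$.

For $r_0\leq i\leq r$, let
\[
\tau_i=\overline{I(Y_{k,n};A^{[k]}_{\mathcal B}|Y_{k,\mathcal K},Q^{[k]})},
\]
where $\mathcal K\subseteq\mathcal B$ have sizes $J-1-i$ and $T+J-1-i$, and $n\in\mathcal B\setminus\mathcal K$. Apply (\ref{key}) with $\mathcal D=\{n\}$ and $\mathcal T=\mathcal B\setminus\mathcal K=\mathcal U\cup\{n\}$. This gives
\begin{align}
K\tau_i\leq\overline{I(Y_{\{n\}};A_{\mathcal U}|Y_{\mathcal K},Q_{\mathcal U})}+d=\psi_{i+1}-\psi_i+d. \label{tauup}
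\end{align}
On the other hand, expand $I(Y_{k,\mathcal K\cup\{n\}};A^{[k]}_{\mathcal B}|Q^{[k]})$ by the chain rule, in a random order. Its $J-i$ components are independent, so conditioning on more of them can only increase a term. Each term is therefore at most $\tau_i$ on average, and (\ref{rest}) gives
\begin{align}
(J-i)\tau_i\geq(J-i)\ell-(\sigma+i)d. \label{taudown}
\end{align}
Summing (\ref{tauup}) over $i$, and using (\ref{taudown}) and the bounds on $\psi_i$, we obtain
\[
K(r+1)\ell-Kd\sum_{i=r_0}^r\frac{\sigma+i}{J-i}\leq(T+r-r_0)d,
\]
which is (\ref{c2}).
\end{IEEEproof}

For linear schemes, we have a converse that takes the form of (\ref{quad}).
\begin{Theo}\label{linconv}
For every $m\in[1:K]$, the number $\nu=N\Clin$ satisfies
\[
\nu\leq\sigma+\frac{J(T-1)}{(K-m+1)\nu}+\frac{T-1}{K-m+1}+\frac{2N'}{m}.
\]
\end{Theo}
\begin{IEEEproof}
See Appendix \ref{appB}. The main idea is that $T-1$ databases impose only $(T-1)d$ linear conditions on $K\ell$ polynomials. Hence many message tuples of low degree give zero answers at these databases. Such a tuple can be multiplied by many polynomials without leaving the RS code, and the remaining databases must distinguish the desired parts of all the products.
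\end{IEEEproof}

\subsection{Capacity}
\begin{IEEEproof}[Proof of Theorem \ref{main1}]
The lower bound follows from Theorem \ref{ach} and from the scheme that downloads the contents of $J$ databases. For the upper bound, let $r$ be the largest integer in $[r_0:r_1]$ with $r(\sigma+r)\leq G$. It exists because $r_0(\sigma+r_0)=0$. Then $\sigma+r\leq N\underline C$.

If $r=r_1$, the last term of (\ref{c1}) equals $\max\{J,T\}/K\leq N\underline C$. If $r<r_1$, then $T\geq2$ and $G/(r+1)<\sigma+r+1$. In that case $G/(r+1)\leq N\underline C$, and the last term of (\ref{c1}) is at most $\frac{T}{T-1}N\underline C\leq2N\underline C$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{main2}]
Write $F=F(\sigma,G)=N\widehat C$. The hypotheses give $\sqrt G=\Theta(N/\sqrt K)$, so $\sqrt G\to\infty$ and $\sqrt G=o(N)$. They also give $JT/K\sim G$.

\emph{Lower bound.} Let $r^*=F-\sigma=G/F$, so that $r^*>r_0$. If $r^*\leq T-1$, apply Theorem \ref{ach} with $\lfloor r^*\rfloor$ and with $\lceil r^*\rceil$ to get
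\[
N\Clin\geq F\max\{1-1/F,\ 1-1/r^*\}\geq F(1-1/\sqrt G).
\]
If $r^*>T-1$, then $F<J/(K-1)$, and $\Clin\geq1/K\geq(1-1/K)\widehat C$.

\emph{Upper bound on $\Clin$.} Theorem \ref{linconv} with $m=\lceil K^{3/4}\rceil$ gives $\nu\leq F(\sigma+\delta,G')$, where $G\leq G'=(1+o(1))G$ and $\delta=O(NK^{-3/4})=o(\sqrt G)$. We have $F(\sigma,G')\leq(G'/G)F(\sigma,G)$ and $\partial_\sigma\ln F=(\sigma^2+4G)^{-1/2}\leq1/(2\sqrt G)$. Hence $\nu\leq(1+o(1))F$.

\emph{Upper bound on $C$.} Passing to a subsequence, assume that $\sigma/\sqrt G\to\kappa\in[-\infty,\infty]$. If $\kappa=\infty$, then (\ref{c1}) with $r=\lfloor\sqrt G\rfloor$ gives $NC\leq(1+o(1))\sigma$, and $F\sim\sigma$. If $\kappa=-\infty$, then (\ref{c1}) with $r=r_0$ gives $NC\leq(1+o(1))G/|\sigma|$, and $F\sim G/|\sigma|$.

If $\kappa$ is finite, put $\lambda=\sqrt{2+\min\{\kappa,0\}^2}$ and $r=\lfloor\lambda\sqrt G\rfloor$. Eventually $r\in[r_0:r_1]$, and (\ref{c2}) gives
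\[
\limsup\frac{NC}{\sqrt G}\leq\frac1\lambda\left(1+\frac{(\kappa+\lambda)^2-(\kappa^+)^2}2\right)=\kappa+\lambda .
\]
Meanwhile $F/\sqrt G\to v>0$, where $v-1/v=\kappa$. The inequality $\kappa+\lambda\leq\frac32v$ is equivalent to $\lambda^2\leq v^2/4+1+v^{-2}$. For $\kappa\geq0$, we have $\lambda^2=2$, and it follows from the AM--GM inequality. For $\kappa<0$, we have $\lambda^2=v^2+v^{-2}$, and it follows from $v<1$.
\end{IEEEproof}

Theorem \ref{main3} is proved in Appendix \ref{appC}.

\section{Some Examples}
\subsection{$K=4$, $N=6$, $T=J=3$}
Here $\sigma=1$ and $G=2$. Take $r=1$, $\ell=2$ and $h=3$, so that $\mathbf P(x)=\mathbf P_0+x\mathbf P_1$ has size $3\times6$. With probability $1-o(1)$, the row spaces of $\mathbf P(\alpha_n)$ at three databases are pairwise complementary subspaces of $\F^6$. The same is true of three independent random subspaces of dimension $3$, and all such triples are equivalent under $GL_6$. So degree $1$ hides the index from three databases, whereas \cite{fghk} uses degree $2$.

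The interference consists of three cubic polynomials and occupies $12$ of the $18$ downloaded symbols. The other $6$ symbols give the desired message. The rate is $1/3$, while the FGHK formula gives $216/671\approx0.322$.

\subsection{$K=50$, $N=100$, $T=J=50$}
The FGHK formula gives $0.0253$. Theorem \ref{ach} with $r=7$ and (\ref{c2}) with $r=8$ give $0.0714\leq C\leq0.121$. For comparison, $\widehat C\approx0.0759$.

\subsection{$K=2$, $N=6$, $T=3$, $J=2$}
Theorem \ref{main3} gives $\Clin=12/19$. The scheme in Appendix \ref{appC} has $h=12$ and $L=72$. The undesired message is queried with six rows of degree $1$ and six rows of degree $2$, which create $42$ dimensions of interference. Up to the vanishing loss in Lemma \ref{exact}, the download is $72+42=114$ symbols.

\section{Conclusions}
We have determined the capacity of PIR from MDS-coded colluding databases within a factor of $3$, and the linear capacity of RS storage asymptotically in large systems. The geometric series of the replicated problem gives way to a quadratic equation, with a square-root law at $J+T=N$.

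The exact capacity for general finite parameters remains open. So does the question of whether nonlinear schemes or other MDS codes can exceed $\widehat C$ by a constant factor near the transition. Our schemes use very long messages, and we have not tried to shorten them.

\appendices
\section{Proofs of Lemmas \ref{exact} and \ref{interp}}\label{appA}
\begin{IEEEproof}[Proof of Lemma \ref{exact}]
Let $\mathsf R_n$ act on signed measures on query tuples by resetting the $n$-th matrix to zero. These operators commute, are idempotent and do not increase the $\ell_1$ norm. Put
\[
\Pi=\sum_{|\mathcal S|\leq T}\ \prod_{n\in\mathcal S}(\mathsf I-\mathsf R_n)\prod_{n\notin\mathcal S}\mathsf R_n .
\]
The same sum over all $\mathcal S\subseteq[1:N]$ is the identity. Taking the marginal on a $T$-set $\mathcal T$ annihilates every term with $\mathcal S\not\subseteq\mathcal T$. Hence $\Pi\phi$ has the same $T$-marginals as $\phi$. Moreover, $\|\Pi\phi\|_1\leq3^N\max_{|\mathcal T|=T}\|\phi_{\mathcal T}\|_1$.

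Let $\phi^\theta=\Pi(\mu^1-\mu^\theta)$, and define
\[
\tilde\mu^\theta=\mu^\theta+\phi^\theta+\sum_{k=1}^K|\phi^k| .
\]
Then $\tilde\mu^\theta\geq\mu^\theta$. Its $T$-marginals are those of $\mu^1+\sum_k|\phi^k|$, and so do not depend on $\theta$. Its total mass is $1+o(1)$. Clearing denominators gives, for each $\theta$, a multiset of $M$ query tuples whose projection on each $T$-set does not depend on $\theta$. For a common $M_0=(1-o(1))M$, at least $M_0$ of these tuples are decodable for $\theta$.

Extend the field further so that an $[M,M_0]$ MDS code exists. This preserves decodability, which is a rank condition. Let each message consist of $M_0$ blocks of $\ell$ polynomials, and encode them publicly into $M$ blocks. Each database can compute its evaluations of all the coded blocks. The user lists the multiset in a uniformly random order and applies the $i$-th tuple to the $i$-th coded blocks.

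Any $T$ databases see a uniformly random ordering of a fixed multiset, so (\ref{priv}) holds exactly. The user always recovers at least $M_0$ coded blocks of the desired message, so (\ref{dec}) holds. The rate is at least $M_0J\ell/(MNh)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{interp}]
If $h\geq z$, then with probability $1-o(1)$ all $\mathbf P(\alpha_n)$ have rank $z$. Given this, the products are independent uniform matrices of rank $z$, and the claim follows.

Let $h<z$. Consider a tuple $(\mathbf V_n)_{n\in\mathcal T}$ of rank-$h$ matrices, with row spaces $V_n$. Call it \emph{good} if, for each $n\in\mathcal T$, the evaluation map
\[
\{\mathbf p\in\F[x]^z:\deg\mathbf p\leq e,\ \mathbf p(\alpha_n)=\mathbf 0\}\longrightarrow\bigoplus_{n'\in\mathcal T\setminus\{n\}}\F^z/V_{n'}
\]
is onto. This is a full-rank condition on parity-check matrices of the $V_{n'}$. For a given $n$, it holds if each $V_{n'}$ is defined by the vanishing of $z-h$ coordinates, assigned cyclically. Indeed, each coordinate is then used at most $\lceil(T-1)(z-h)/z\rceil\leq e$ times, and can be interpolated separately. So a uniformly random tuple is good with probability $1-o(1)$.

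Fix a good tuple. Let $\mathcal S$ be the space of row vectors $\mathbf p$ of degree at most $e$ with $\mathbf p(\alpha_n)\in V_n$ for all $n\in\mathcal T$. Its codimension is at most $T(z-h)$. Each evaluation map $\mathcal S\to V_n$ is onto, because goodness lets us correct a constant vector of $V_n$ at the other points.

All rows of $\mathbf P$ lie in $\mathcal S$ with probability at least $|\F|^{-hT(z-h)}$. Given this, with probability $1-o(1)$ each $\mathbf P(\alpha_n)$, $n\in\mathcal T$, has row space $V_n$. In that case exactly one choice of $(\mathbf U_n)_{n\in\mathcal T}$ produces the tuple, and it has probability at least $|\F|^{-Th^2}$. So every good tuple has probability at least $(1-o(1))|\F|^{-Thz}$, uniformly. This proves the lemma.
\end{IEEEproof}

\section{Proof of Theorem \ref{linconv}}\label{appB}
Fix a linear scheme, so that $d=\frac1N\sum_n\E\operatorname{rank}\mathbf Q_n$. Let $\mathcal A$ be the linear map from $\mathbf f$ to the answers, and let $\pi_k\mathbf f=\mathbf f_k$. For a set $\mathcal I$ of $i$ messages and a set $\mathcal U$ of $T-1$ databases, define
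\[
\mathcal M(\mathcal I)=\{\mathbf f\in\F_q[x]^{K\ell}:\ \mathbf f_k=\mathbf 0\text{ for }k\notin\mathcal I,\ \ \mathbf Q_n\mathbf f(\alpha_n)=\mathbf 0\text{ for }n\in\mathcal U\}.
\]
This is a submodule of $\F_q[x]^{i\ell}$ of codimension at most $\sum_{n\in\mathcal U}\operatorname{rank}\mathbf Q_n$. Every submodule of finite codimension has a column-reduced basis $\mathbf v_1,\ldots,\mathbf v_{i\ell}$ \cite[Sec.~6.3]{kailath}. The degrees $e_u$ of such a basis sum to the codimension, and $\deg\sum_uc_u\mathbf v_u=\max_u(\deg c_u+e_u)$ for all polynomials $c_u$.

Let $\mathcal M_a(\mathcal I)$ consist of the elements of degree less than $a$; it is zero for $a\leq0$. For $1\leq a\leq J$, let $\Lambda_a(\mathcal I)=\sum_{s=0}^{J-a}x^s\mathcal M_a(\mathcal I)$. Its elements are valid message tuples. It has the basis $\{x^s\mathbf v_u:e_u<a,\ 0\leq s<J-e_u\}$.

Choose $\mathcal I$ of size $i$, $\mathcal U$ and $n\notin\mathcal U$ uniformly at random. Let $p_i(e)$ be the expected fraction of basis vectors of degree $e$, and put
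\[
\gamma_i(a)=\E\dim\{\mathbf Q_n\mathbf f(\alpha_n):\mathbf f\in\mathcal M_a(\mathcal I)\},\qquad
\Gamma_i(a)=\sum_{s=0}^{N'-1}\gamma_i(\min\{a,J-s\}).
\]
The quantities being averaged involve at most $T$ queries. So their distributions do not depend on the desired index, even if that index is chosen depending on $\mathcal I$. The function $\gamma_i$ is nondecreasing and takes values in $[0,d]$, and $\gamma_0=0$.

\begin{Lem}\label{mod}
For $1\leq i\leq K$ and $1\leq a\leq J$, the following hold.
\begin{enumerate}
\item $p_i(e)=0$ for $e<r_0$, and $\sum_ee\,p_i(e)\leq(T-1)d/(i\ell)$.
\item $\E\dim\mathcal A(\Lambda_a(\mathcal I))\geq\Gamma_i(a)$, whichever message is desired.
\item $N'\gamma_i(a)\geq\ell\sum_{e<a}p_i(e)(J-e)+\Gamma_{i-1}(a)$.
\end{enumerate}
\end{Lem}
\begin{IEEEproof}
1) The second claim is the bound on the codimension. For the first, suppose that $r_0=J-N'>0$ and $\mathbf f\in\mathcal M_{r_0}(\mathcal I)$. Then $\mathbf f\prod_{n\notin\mathcal U}(x-\alpha_n)$ has degree less than $J$ and all its answers vanish. So $\pi_k\mathcal M_{r_0}(\mathcal I)=0$ when $k$ is the desired index. This event depends only on $Q_{\mathcal U}$, so by privacy it holds almost surely for every $k$.

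2) List the databases outside $\mathcal U$ in a random order $n_1,\ldots,n_{N'}$. If $\mathbf f\in\mathcal M_{\min\{a,J-s\}}(\mathcal I)$, then $\mathbf f\prod_{s'\leq s}(x-\alpha_{n_{s'}})$ lies in $\Lambda_a(\mathcal I)$. Its answers vanish at $n_1,\ldots,n_s$. Its answer at $n_{s+1}$ is a fixed nonzero multiple of that of $\mathbf f$. This triangular structure shows that the dimensions add over $s$.

3) Let the desired index $\theta$ be uniform in $\mathcal I$, and write $\Lambda=\Lambda_a(\mathcal I)$. The answers to $\Lambda$ vanish on $\mathcal U$. At any other database, they span the same space as the answers to $\mathcal M_a(\mathcal I)$. Hence $\E\dim\mathcal A(\Lambda)\leq N'\gamma_i(a)$. Since the answers determine $\mathbf f_\theta$,
\[
\dim\mathcal A(\Lambda)=\dim\pi_\theta\Lambda+\dim\mathcal A(\Lambda\cap\ker\pi_\theta).
\]
We have $\sum_{k\in\mathcal I}\dim\pi_k\Lambda\geq\dim\Lambda$, and $\Lambda$ depends on the queries only through $Q_{\mathcal U}$. By privacy,
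\[
\E\dim\pi_\theta\Lambda\geq\frac1i\E\dim\Lambda=\ell\sum_{e<a}p_i(e)(J-e).
\]
Finally, $\Lambda\cap\ker\pi_\theta$ contains $\Lambda_a(\mathcal I\setminus\{\theta\})$, to which 2) applies.
\end{IEEEproof}

We now average part 3) over $K-m<i\leq K$. Put
\[
\bar p=\frac1m\sum_{i=K-m+1}^Kp_i,\qquad\bar\gamma=\frac1m\sum_{i=K-m}^{K-1}\gamma_i,\qquad g_e=\bar\gamma(e+1)-\bar\gamma(e).
\]
Then $g_e\geq0$ and $\sum_{e=0}^{J-1}g_e\leq d$. The average of $\gamma_i(a)$ is at most $\bar\gamma(a)+d/m$. The average of $\Gamma_{i-1}(a)$ equals $\sum_{e<a}g_e\min\{N',J-e\}$. Since $N'-\min\{N',J-e\}=(\sigma+e)^+$, we obtain
\begin{align}
\ell\sum_{e=r_0}^{a-1}\bar p(e)(J-e)\leq\sum_{e=r_0}^{a-1}g_e(\sigma+e)+\frac{N'd}m,\qquad r_0<a\leq J. \label{partial}
\end{align}

Fix a real number $\bar e>\frac{(T-1)d}{(K-m+1)\ell}$. By part 1), $\bar e$ exceeds the mean of $\bar p$, and so $y=\sigma+\bar e>0$. On $[r_0,\infty)$, the function $w(e)=(2y-\sigma-e)^+/y^2$ is convex and nonincreasing. It satisfies
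\[
w(e)\leq2/y,\qquad(\sigma+e)w(e)\leq1,\qquad w(\bar e)=1/y .
\]
Multiply (\ref{partial}) by $w(a-1)-w(a)$ for $a<J$ and by $w(J-1)$ for $a=J$, and add. This gives
\[
\ell\sum_e\bar p(e)w(e)(J-e)^+\leq d+\frac{2N'd}{my}.
\]
The function $w(e)(J-e)^+$ is convex and nonincreasing, being a product of two nonnegative functions with these properties. By Jensen's inequality, the left side is at least $\ell(J-\bar e)/y$. Therefore
\[
\frac Ld\leq\sigma+\bar e+\frac{\ell\bar e}d+\frac{2N'}m .
\]
Letting $\bar e$ decrease to its lower limit gives the claimed inequality with $L/d$ in place of $\nu$. Its right side is nonincreasing in $\nu$, and $NR\leq L/d$. So it holds for $NR$, and hence for $N\Clin$.

\section{Proof of Theorem \ref{main3}}\label{appC}
\subsection{Converse}
We use Appendix \ref{appB} with $i=1$ and a uniformly random desired index. Let $\beta=(J-e)^+$, where $e$ has distribution $p_1$. By part 1) of Lemma \ref{mod}, $\beta\leq N'$.

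The answers of $\mathcal U$, restricted to one message, have rank $L-\dim\mathcal M_J$, whose mean is $L-\ell\,\E\beta$. All $N$ answers together have rank $L$ on the desired message. So Han's inequality shows that this mean is at least $(T-1)L/N$, that is, $\E\beta\leq b$.

The total rank of the answers is $L$ plus their rank on the undesired message. By parts 2) and 3) of Lemma \ref{mod},
\[
Nd\geq L+(L-\ell\,\E\beta)+\Gamma_1(J),\qquad\Gamma_1(J)\geq\frac\ell{N'}\E\big[\beta\min\{\beta,N'\}\big]=\frac{\ell}{N'}\E\beta^2 .
\]
As $\beta$ is an integer, $\beta^2\geq(2c-1)\beta-c(c-1)$. Also $2c-1\leq N'$, because $b\leq N'/2$. The resulting linear bound is thus nonincreasing in $\E\beta$, which we may replace by $b$:
\[
\frac{Nd}L\geq2-\frac bJ+\frac{(2c-1)b-c(c-1)}{JN'} .
\]
Substituting $JN'=Nb$ gives the left inequality of (\ref{two}). The two sides of (\ref{two}) differ by $(c-1)(c-b)/(Nb)<1/N$.

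\subsection{Achievability}
We query the two messages separately and then compress the answers, following the approach of \cite{sj3,stxz}. Let $J\ell=Nh$, with $h$ sufficiently divisible. Database $n$ receives $\mathbf E_n\operatorname{diag}(\mathbf V_{1,n},\mathbf V_{2,n})$, where each $\mathbf V_{k,n}$ has size $h\times\ell$. The matrices for the two messages are drawn independently.

For the undesired message, we take $\mathbf V_{k,n}=\mathbf U_n\mathbf P(\alpha_n)$. Here row $u$ of $\mathbf P$ is uniform of degree at most $e_u\leq N-J$, and the $\mathbf U_n$ are as in Lemma \ref{interp}. The matrices $\mathbf E_n$ are independent and uniform of size $h'\times2h$, where $Nh'=L+\sum_u(J+e_u)$.

Suppose that the $Nh$ symbols $\mathbf V_{\theta,n}\mathbf f_\theta(\alpha_n)$ determine $\mathbf f_\theta$. One choice of the $\mathbf E_n$ outputs all these symbols, together with $J+e_u$ evaluations of row $u$ of $\mathbf P\mathbf f_{\bar\theta}$, taken from the databases in cyclic order. This choice determines both $\mathbf f_\theta$ and $\mathbf P\mathbf f_{\bar\theta}$. So random $\mathbf E_n$ do the same with probability $1-o(1)$. By Lemma \ref{exact},
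\begin{align}
\frac1{\Clin}\leq1+\frac1{Nh}\sum_{u=1}^h(J+e_u), \label{twoach}
\end{align}
provided that two conditions hold. The desired matrices must determine $\mathbf f_\theta$ with probability $1-o(1)$. Their $T$-marginals must be within $o(1)$ of those of the undesired matrices.

\emph{The right inequality of (\ref{two}).} Take the desired matrices independent and uniform. They determine $\mathbf f_\theta$ with probability $1-o(1)$, as is seen by assigning each column to $J$ databases cyclically and using distinct rows within each database. Take all $e_u=T-1-J+c$, which is at least $(T-1)(1-J/N)$. Lemma \ref{interp} with $z=\ell$ gives the second condition, and (\ref{twoach}) gives the claim. This also proves (\ref{twoexact}) when $N=(T-1)J$, since then $b=J-1$.

\emph{The case $N>(T-1)J$.} Now $c=J\leq N'$. Put $\eta=(T-1)(J-1)h/N'$, so that
\begin{align}
N'(h-\eta)=J\big(\ell-(T-1)h\big)>0. \label{eta}
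\end{align}
Take $\eta$ rows of degree $T-2$ and $h-\eta$ rows of degree $T-1$. Then (\ref{twoach}) equals the value in (\ref{twoexact}). It remains to construct the desired matrices.

Call a stack of $T$ matrices of size $h\times\ell$ \emph{standard} if it has rank $Th-\eta$ and any $T-1$ of its blocks together have full row rank. Its left kernel then has a basis matrix $[\mathbf H_1\cdots\mathbf H_T]$ in which each $\mathbf H_n$ has rank $\eta$. The action of $GL_h^T$ brings every $\mathbf H_n$ to $[\mathbf I\ \mathbf 0]$, which fixes the column space. So the standard stacks form one orbit of $GL_h^T\times GL_\ell$.

By (\ref{eta}), $\ell\geq Th-\eta$. Hence any $T$ undesired matrices form a standard stack with probability $1-o(1)$, and their distribution is invariant under this group.

For the desired message, let $\omega=(\ell-(T-1)h)/\binom{N'}J$, and build a stack of $N$ blocks as follows. For each $J$-set of databases, take $\omega$ columns that are uniform on its blocks and zero elsewhere. These sparse columns are those of \cite{sj3,stxz}. Add $\ell-\omega\binom NJ$ columns that are uniform on all blocks. This number is nonnegative, because $\binom{N'}J/\binom NJ\geq1-(T-1)J/N$ by the union bound. Finally, apply a uniformly random element of $GL_h^N\times GL_\ell$.

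Fix a set $\mathcal U$ of $T-1$ databases. Before the last step, exactly $(T-1)h$ columns have supports that meet $\mathcal U$. Let each of them spread unit weight evenly over the rows of $\mathcal U$ in its support. By symmetry, each such row receives unit weight. This fractional perfect matching implies an integral one, so the square submatrix is invertible with probability $1-o(1)$.

Of the remaining columns, $\omega\binom{N'-1}{J-1}=h-\eta$ meet any given further database, by (\ref{eta}). So any $T$ blocks form a standard stack with probability $1-o(1)$. By invariance, their distribution is within $o(1)$ of that of the undesired blocks.

For decoding, assign each sparse column to its $J$ databases, and each other column to $J$ databases cyclically. Every database receives $h$ columns, which we place in distinct rows with entry $1$. This choice reveals each desired polynomial at $J$ points. So the random choice determines $\mathbf f_\theta$ with probability $1-o(1)$, and the proof is complete.

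\end{document}
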